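\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}

\title{Nonautonomous symmetries of the KdV equation of arbitrary order:\\ classification of regular solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary equation for a symmetry from the non-commutative subalgebra of KdV is specified by a real polynomial $K$ of degree $n$ and has order $3n$. For every $K$ we prove that a real solution is regular on one line $t=\mathrm{const}$ if and only if an associated matrix function is Herglotz. The solution is then regular in a half-plane or in the whole plane. When the zeros of $K$ are real and simple, we list all regular solutions in terms of their monodromy data. They include a $3n$-parameter family in the half-plane and a $(3n-3)$-parameter family in the plane. The latter solutions are bounded, and their degenerations connect any two finite-gap backgrounds. For $n=2$, the domain of regular initial data which Adler found numerically is given by an inequality with Gamma functions.
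\end{abstract}

\section{Introduction}

Solutions of the Korteweg--de Vries equation
\begin{equation}\label{KdV}
 u_t=u_{xxx}+6uu_x
\end{equation}
which are stationary for a nonautonomous symmetry satisfy ODEs of Painlev\'e type. They serve as exact solutions in the problems of Gurevich and Pitaevskii \cite{GP}, provided that they have no real singularities. For the wave breaking problem such a solution was proposed by Suleimanov \cite{Sul}, and its regularity was proved by Claeys and Vanlessen \cite{CV}.

For the decay of a step, Adler \cite{A} proposed a sixth order equation related to the master-symmetry. His computations indicated three families: an open set of solutions regular in a half-plane and singular at $t=0$, a three-parameter family regular in the plane, and step-like solutions on the boundary of the latter. Proofs were left open. Adler and Kolesnikov \cite{AK} extended the equation to arbitrary order, as a multi-component analogue of P$_{34}$. Domrin and Suleimanov \cite{DS} proved that the solutions of this system are meromorphic, which does not decide whether they have real poles.

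Particular solutions of such systems without real poles are known from random matrix theory. The closest results are those of Its, Kuijlaars and \"Ostensson \cite{IKO} for P$_{34}$, of Claeys and Doeraene \cite{CD} and Xu and Dai \cite{XD} for coupled P$_2$ systems, and of Dai, Xu and Zhang \cite{DXZ} for coupled P$_{34}$ systems. Their relation to KdV solutions in a half-plane is developed in \cite{CCR}. In these papers the monodromy data are prescribed by the application, and a vanishing lemma shows that they are sufficient for regularity.

The aim of this paper is to find \emph{all} regular solutions, for equations of any order. The results are the following.

--- For any real polynomial $K$, including those with multiple or complex zeros, there is a necessary and sufficient condition for regularity. Regularity on one line implies regularity in a half-plane or in the plane (Theorem \ref{th:crit}).

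--- If the zeros of $K$ are real and simple, regular solutions are in one-to-one correspondence with an explicit set of monodromy data (Theorem \ref{th:class}).

--- In this case the solutions regular in the plane are bounded and approach finite-gap backgrounds as $x\to\pm\infty$. Every pair of finite-gap spectra occurs (Theorem \ref{th:back}).

--- For the equation of \cite{A}, the three-parameter domain of regular initial data is found in closed form (Proposition \ref{pr:n2}).

The existence of the three families of \cite{A} follows from the case $n=2$.

Several tools are borrowed. The existence proof is a vanishing lemma in the sense of Fokas and Zhou \cite{FZ}, see also \cite{IKO}. The necessity proof adapts the classical use of the wave equation in spectral theory, see \cite{Ber}. The solutions regular in the plane turn out to lie in Marchenko's class of generalized reflectionless potentials \cite{Mar}, for which boundedness is known, and their behaviour at infinity is deduced from a theorem of Remling \cite{Rem}.

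Sections \ref{s:eq} and \ref{s:lax} introduce the equations and the monodromy data. The criterion is proved in Sections \ref{s:nec} and \ref{s:rh}, and the classification in Section \ref{s:class}. Section \ref{s:back} treats the limits $x\to\pm\infty$, and Section \ref{s:n2} returns to the sixth order equation.

\section{Stationary equations of arbitrary order}\label{s:eq}

Let $K(\la)$ be a real polynomial of degree $n\ge1$. Let $g=Y/K$, where $Y(x,t,\la)$ is a polynomial in $\la$ of degree at most $n$. Following \cite{A,AK}, we write the stationary equation as
\begin{equation}\label{geq}
 g_{xxx}+4(u+\la)g_x+2u_xg=1,\qquad g_t=2(u-2\la)g_x-2u_xg-2 .
\end{equation}
Expanding in $1/\la$ and shifting $x$ and $t$, we may assume that
\begin{equation}\label{gnorm}
 g=-3t+\frac{x+6tu}{4\la}+O(\la^{-2}),\qquad \la\to\infty .
\end{equation}
A \emph{solution} is a real smooth pair $(u,g)$ satisfying (\ref{KdV}), (\ref{geq}) and (\ref{gnorm}). It is \emph{regular} on a set if it is defined and smooth there.

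For $t\ne0$, relation (\ref{gnorm}) expresses $u$ through $g$, and the first equation (\ref{geq}) is a normal system of order $3n$ for the coefficients of $Y+3tK$. For simple zeros of $K$ this is the system of \cite{AK}. The equation of \cite{A} corresponds to
\begin{equation}\label{adler}
 K=-8\la(\la+1),\qquad Y=24t\la^2-2(6tu+x-12t)\la+y .
\end{equation}
The first equation (\ref{geq}) together with (\ref{gnorm}), taken at $t=0$, will be called the \emph{reduced equation}.

The change $(x,t,g)\to(-x,-t,-g)$ preserves all equations, so it suffices to consider the half-plane $t<0$. By a \emph{local solution} we mean either a solution near a point $(x_0,t_0)$ with $t_0<0$, or a solution of the reduced equation near $x_0=0$. In the second case we put $t_0=0$.

\section{Zero curvature representation and monodromy data}\label{s:lax}

Equations (\ref{KdV}) and (\ref{geq}) are the compatibility conditions for
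\begin{equation}\label{lax}
 \Psi_x=A[\tfrac12]\Psi,\quad \Psi_t=A[u-2\la]\Psi,\quad \Psi_\la=A[g]\Psi,\qquad
 A[h]=\begin{pmatrix}-h_x&2h\\-2(u+\la)h-h_{xx}&h_x\end{pmatrix}.
\end{equation}
A column of $\Psi$ has the form $(\psi,\psi_x)^T$, where $L\psi=\la\psi$ and $L=-D_x^2-u$. We put
\[
 \ka=\sqrt{-\la},\qquad \vt=\ka x+4\ka^3t,\qquad \{f,h\}=fh_x-f_xh ,
\]
with $\Re\ka>0$ for $\Im\la>0$. Fix $R$ larger than the moduli of the zeros of $K$, and let $\Omega=\{\Im\la\ge0,\ |\la|\ge R\}$. A holomorphic function is called real if $\overline{f(\bar\la)}=f(\la)$. The Pauli matrices are $\sigma_1$ and $\sigma_3$, and $\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

The Riccati equation $m_x+m^2=\ka^2-u$ has the formal solution $m=-\ka+u/(2\ka)+u_x/(4\ka^2)+\dots$. The line spanned by $(1,m)^T$ is also invariant under the other two equations (\ref{lax}). Indeed, by compatibility the defect of invariance solves $\xi_x+2m\xi=0$, which has no nonzero solution in Laurent series in $1/\ka$. On this line
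\[
 \psi_t/\psi=-4\ka^3+O(\ka^{-1}),\qquad
 \psi_\la/\psi=6t\ka+\frac{x}{2\ka}+\frac1{4\ka^2}+O(\ka^{-3}).
\]
Hence the three equations have the common formal solutions
\begin{equation}\label{formal}
 (2\ka)^{-1/2}e^{\mp\vt}F(x,t,\pm\ka),\qquad F=1+O(\ka^{-1}),
\end{equation}
where $F$ is a series with real coefficients. Their Wronskian is $1$, so their product is
\begin{equation}\label{prod}
 \frac1{2\ka}\Bigl(1+\frac{u}{2\ka^2}+\frac{u_{xx}+3u^2}{8\ka^4}+\dots\Bigr).
\end{equation}

\begin{lemma}\label{l:can}
(a) For $t<0$, system (\ref{lax}) has unique solutions $\psi_+$ and $\psi_-$ with the expansions (\ref{formal}) in the sectors $-\frac{2\pi}3<\arg\la<\frac{4\pi}3$ and $0<\arg\la<2\pi$, respectively. The expansions are locally uniform in $x,t$.

(b) Let a solution be regular in a disc centred at the origin, or in the plane, or let it solve the reduced equation on an interval containing $x=0$. Then $F$ converges for $|\la|\ge R$, and the sums $\psi_\pm$ of (\ref{formal}) solve (\ref{lax}).
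\end{lemma}

\begin{proof}
(a) After the gauge transformation $\operatorname{diag}(1,\ka)$, the point $\ka=\infty$ is an unramified irregular singular point with distinct leading exponents. The statement is then the standard theorem on canonical solutions and their isomonodromic deformation \cite{JMU,FIKN}. The solution $\psi_+$ is recessive for $0<\arg\la<\frac{2\pi}3$, and $\psi_-$ for $\frac{2\pi}3<\arg\la<\frac{4\pi}3$.

(b) At the origin $g=O(\la^{-2})$. Thus $\la=\infty$ is a Fuchsian point and the series converge. Continue the matrix $\Psi$ of their sums along the $x$-axis or the $t$-axis by (\ref{lax}). Let $\Phi$ be the matrix of the series truncated at a high order.

Consider the rays $\Re\ka=0$ for the $x$-axis and $\Re\ka^3=0$ for the $t$-axis. On them $|e^{\vt}|=1$ along the path. So $\Phi^{-1}\Psi$ solves a linear equation with coefficients $O(1/\ka)$, and it remains $I+O(1/\ka)$. Since neither exponent dominates on such a ray, $\Psi$ coincides at the end of the path with the canonical matrix attached to that ray. The expansion of the latter holds in the open sector bounded by the two neighbouring rays, and these sectors cover all directions.

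Therefore the functions $(2\ka)^{1/2}e^{\pm\vt}\psi_\pm$, which are single-valued in $\ka$, are holomorphic at $\ka=\infty$. The absence of Stokes multipliers passes from the $t$-axis to the other points with $t\ne0$, by (a) and its mirror image.
\end{proof}

From now on $\Psi$ denotes the matrix with the columns $(\psi_\pm,\psi_{\pm,x})^T$ on $\Omega$. We have $\det\Psi=1$. The \emph{Weyl matrix} is
\begin{equation}\label{M}
 M=\tfrac12\Psi\sigma_1\Psi^T,\qquad M_{11}=\psi_+\psi_- .
\end{equation}
A matrix function is \emph{Herglotz} if it is holomorphic for $\Im\la>0$ and has a nonnegative imaginary part there.

On a real interval free of zeros of $K$, the matrix $\bar\Psi$ solves the same equations as $\Psi$. Hence
\begin{equation}\label{J}
 \bar\Psi=\Psi J,\qquad J=\begin{pmatrix} r&-iq\\-ip&\bar r\end{pmatrix},\qquad pq+|r|^2=1,\qquad J\bar J=I ,
\end{equation}
where $p=-i\{\bar\psi_+,\psi_+\}\in\R$, $q=i\{\bar\psi_-,\psi_-\}\in\R$ and $r=\{\bar\psi_+,\psi_-\}$ are constants. If a row $\varphi=(\varphi_+,\varphi_-)$ satisfies $\bar\varphi=\varphi J$, direct substitution gives
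\begin{equation}\label{dens}
 2\Im(\varphi_+\varphi_-)=q|\varphi_+|^2+p|\varphi_-|^2 .
\end{equation}
The rows $v=(\psi_{\pm,x},-\psi_\pm)$ give $vM\bar v^T=ip/2$ and $iq/2$. Thus $\Im M\ge0$ implies $p,q\ge0$.

On the negative ray $\psi_-$ is real, by uniqueness. On the positive ray the expansion of $\psi_+$ gives $p=1$. So the values of $(p,r,q)$ on the two rays are
\begin{equation}\label{stokes}
 (s,1,0)\quad\text{for }\la\le-R,\qquad (1,r,1-|r|^2)\quad\text{for }\la\ge R .
\end{equation}
In what follows, $s\in\R$ and $r\in\C$ without indices denote these Stokes multipliers. In case (b) of Lemma \ref{l:can} we have $r=s=0$.

For a row or a matrix $\varphi$ on $\Omega$, define $\tilde\varphi=\varphi(I+ir\sigma_+)$ for $\arg\la<\pi/3$ and $\tilde\varphi=\varphi$ for $\arg\la\ge\pi/3$. On the positive ray $\psi_-+ir\psi_+=i\bar\psi_+$. Therefore $\tilde\Psi$ has the expansion (\ref{formal}) uniformly in $\Omega$. The symmetry $\ka\to-\ka$ allows us to write it as
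\begin{equation}\label{asym}
 \tilde\Psi=\bigl(B+O(\la^{-1})\bigr)\Psi^0,\qquad
 \Psi^0=\frac1{\sqrt{2\ka}}\begin{pmatrix}e^{-\vt}&e^{\vt}\\-\ka e^{-\vt}&\ka e^{\vt}\end{pmatrix},
\end{equation}
where $B(x,t)$ is real, lower triangular and unipotent. Finally, for $t<0$ and bounded $x$,
\begin{equation}\label{sign}
 \Re\vt=x\Im\la^{1/2}+4|t|\Im\la^{3/2}\ge0\qquad\text{if }0\le\arg\la\le\pi/2\text{ and }|\la|\text{ is large}.
\end{equation}

\section{A necessary condition for regularity}\label{s:nec}

No bound on $u$ is assumed, so we cannot take for granted that $L$ is essentially self-adjoint or that $\psi_\pm$ are its Weyl solutions. We compare $M$ with the Weyl matrices on finite intervals instead.

Let $L_X$ be the operator $L$ on $(x_0-X,x_0+X)$ with Dirichlet conditions. Its Weyl matrix $M_X$ is given by (\ref{M}) at $x=x_0$, with $\psi_\pm$ replaced by solutions of Wronskian $1$ vanishing at $x_0\pm X$. It is Herglotz.

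\begin{proposition}\label{pr:nec}
Let a solution be regular on the whole line $t=t_0$, where either $t_0<0$ or Lemma \ref{l:can}(b) applies. Then for every $x_0$ the matrix $M(x_0,t_0,\la)$ extends to a Herglotz function, and this function is the limit of $M_X$ as $X\to\infty$.
\end{proposition}

\begin{proof}
Let $G$ be the integral operator with the kernel $\psi_+(\max(x,x'))\,\psi_-(\min(x,x'))$. By (\ref{asym}) and (\ref{sign}), the kernel is $O(1/\ka)$ in $\Omega$, locally uniformly in $x,x'$. Take a real $h\in C_0^\infty(\R)$ and put $f=Gh$, $G_h(\la)=\int hf\,dx$. Then $(L-\la)f=h$. Integration by parts gives, for every $N$,
\[
 f=-\sum_{l<N}\la^{-l-1}L^lh+\la^{-N}GL^Nh .
\]
So $\Im f$ decays faster than any power on the positive ray. On the negative ray the kernel has the imaginary part $\frac s2\psi_-(x)\psi_-(x')$, and $\Im f=O(e^{-c|\la|^{3/2}})$ with $c>0$.

Let $\gamma$ be the upper semicircle from $-R$ to $R$, and let $\mathcal C=(-\infty,-R]\cup\gamma\cup[R,\infty)$. Define
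\[
 w(x,\tau)=\frac1\pi\int_{\mathcal C}\Im\bigl(\cos(\tau\sqrt\la)\,f(x,\la)\,d\la\bigr).
\]
The decay of $\Im f$ permits differentiation under the integral sign. A real entire function has a real integral over $\gamma$, so $(L-\la)f=h$ yields $w_{\tau\tau}+Lw=0$. Clearly $w_\tau(x,0)=0$. Closing the contour upwards and using $f=-h/\la+O(\la^{-2})$, we get $w(x,0)=h$.

The wave equation has finite propagation speed. Hence $w=\cos(\tau\sqrt{L_X})h$ as soon as $X-|\tau|$ is large enough. If $\rho_X$ is the spectral measure of $h$ for $L_X$, then for such $X$
\begin{equation}\label{cos}
 \int\cos(\tau\sqrt\la)\,d\rho_X=c(\tau):=\frac1\pi\int_{\mathcal C}\Im\bigl(\cos(\tau\sqrt\la)\,G_h\,d\la\bigr),
 \qquad |c(\tau)|\le Ce^{C|\tau|^{3/2}} .
\end{equation}

The measures $\rho_X$ have mass $\|h\|^2$ and second moment $\|Lh\|^2$, so they form a tight family. Formula (\ref{cos}) also gives
\[
 \int_{\la<0}\cosh(\tau\sqrt{-\la})\,d\rho_X\le c(\tau)+\|h\|^2 .
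\]
This bound at $2\tau$ provides uniform integrability at $\tau$. Therefore any weak limit point $\rho$ satisfies (\ref{cos}) and the same bound for all $\tau$.

Integrate (\ref{cos}) for $\rho$ against $(4\pi\eta)^{-1/2}e^{-\tau^2/4\eta}d\tau$. Fubini's theorem applies because $3/2<2$. With $G_h^*(\la)=\overline{G_h(\bar\la)}$ we obtain, for $\eta>0$,
\[
 \int e^{-\eta\la}d\rho=\frac1{2\pi i}\Bigl(\int_{\mathcal C}e^{-\eta\la}G_h\,d\la-\int_{\bar{\mathcal C}}e^{-\eta\la}G_h^*\,d\la\Bigr),
\]
where the integrands on the real rays are combined. Both sides are holomorphic for $\Re\eta>0$ and continuous for $\Re\eta\ge0$. Put $\eta=i\tau$, multiply by $ie^{i\tau\zeta}$ with $\Im\zeta>R$, and integrate over $\tau>0$. This replaces $e^{-\eta\la}$ by $(\la-\zeta)^{-1}$, and Cauchy's formula gives $\int(\la-\zeta)^{-1}d\rho=G_h(\zeta)$. Since this holds for every limit point,
\[
 \bigl(h,(L_X-\zeta)^{-1}h\bigr)\to G_h(\zeta),\qquad \Im\zeta>R .
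\]

Let $e(x)$ be the row of solutions of $Le=\zeta e$ with $e(x_0)=(1,0)$ and $e_x(x_0)=(0,1)$. The kernels of $(L_X-\zeta)^{-1}$ and $G$ differ by $e(x)(M_X-M)e(x')^T$. Thus $\hat h(M_X-M)\hat h^T\to0$ for all $h$, where $\hat h=\int he\,dx$. The rows $\hat h$ span $\C^2$, so polarization gives $M_X(\zeta)\to M(\zeta)$. Herglotz functions which converge on an open set converge in the whole upper half-plane to a Herglotz function.
\end{proof}

\section{The Riemann--Hilbert problem and the regularity criterion}\label{s:rh}

Fix $s\ge0$ and $|r|\le1$. Let $D$ be the plane if $r=s=0$, and the half-plane $t<0$ otherwise. A matrix $\Psi_0(\la)$ holomorphic on $\Omega$ is called \emph{admissible} if:
\begin{itemize}
\item[(i)] $\det\Psi_0=1$, and $\bar\Psi_0=\Psi_0J$ on the two rays, with the values (\ref{stokes});
\item[(ii)] $K\Psi_{0,\la}\Psi_0^{-1}$ extends to an entire function;
\item[(iii)] $\Im\int_\gamma\varphi_+\varphi_-\,d\la\ge0$ whenever $\varphi=v\Psi_0$ with a real entire row $v$.
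\end{itemize}

\begin{proposition}\label{pr:rh}
Let $\Psi_0$ be admissible. There is a real analytic solution in $D$ for which $\Psi\Psi_0^{-1}$ is a real entire function of $\la$. Every local solution with this property is its restriction.
\end{proposition}

\begin{proof}
\emph{1. Reduction to a factorization problem.} We first construct a matrix $\Psi^\infty$, defined for large $|\la|$ only, which satisfies (i) and $\tilde\Psi^\infty=(I+O(1/\la))\Psi^0$. Put $P=\tilde\Psi^\infty(\Psi^0)^{-1}$ and extend $P$ to the lower half-plane by reflection. The requirements mean that $P$ has jumps only on the rays $\arg\la=\pm\pi/3$ and $\arg\la=\pi$. The jump matrices differ from $I$ by $O(r\ka e^{-2\vt})$ on $\arg\la=\pi/3$, by its conjugate on $\arg\la=-\pi/3$, and by $O(s\ka e^{2\vt})$ on $\arg\la=\pi$.

For $(x,t)\in D$ these differences are exponentially small or zero. On the rays truncated to $|\la|>R'$, with $R'$ large, the problem is solved by a Neumann series \cite{FIKN}. The solution has determinant $1$, has an expansion in powers of $1/\la$, and is analytic in $x,t$. The radius $R'$ can be chosen locally constant.

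The matrix $H=\Psi_0(\Psi^\infty)^{-1}$ is real on both rays. So it extends to a real holomorphic function for $|\la|>R'$, with $\det H=1$. We seek an entire matrix $T$ with
\begin{equation}\label{birk}
 TH=I+O(1/\la).
\end{equation}
By Birkhoff's factorization theorem, $T$ exists if and only if there is no nonzero entire row $v$ with $vH=O(1/\la)$. In that case $T$ is unique, hence real. It has determinant $1$ and depends analytically on $x,t$ \cite{FIKN}.

\emph{2. The vanishing lemma.} Suppose that $vH=O(1/\la)$. We may assume that $v$ is real. The row $\varphi=v\Psi_0$ satisfies $\tilde\varphi_\pm=O(\ka^{-3/2})e^{\mp\vt}$. By (\ref{sign}), $\varphi_+\varphi_-=O(|\la|^{-3/2})$ in $\Omega$, and therefore
\[
 \int_{\mathcal C}\varphi_+\varphi_-\,d\la=0 .
\]
By (\ref{dens}) and (iii), each of the three parts of $\mathcal C$ contributes a nonnegative imaginary part. So each contribution vanishes. Since $p=1$ on the positive ray, $\varphi_-\equiv0$. Then (\ref{J}) gives $\bar\varphi_+=r\varphi_+$ on this ray.

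If $r=0$, then $\varphi_+\equiv0$. If $r\ne0$, then $t<0$, and $\varphi_+$ continues across the positive ray as $r^{-1}\overline{\varphi_+(\bar\la)}$. By (\ref{sign}) it is bounded in a half-plane $\Re\la\ge R''$, and it is $O(e^{-c|\la|^{3/2}})$ on the boundary line. A nonzero bounded holomorphic function has a convergent logarithmic integral, so again $\varphi_+\equiv0$. Hence $v=0$, and (\ref{birk}) is solvable everywhere in $D$.

\emph{3. The equations.} Write the expansion of $\widetilde{T\Psi_0}(\Psi^0)^{-1}$ as $I+\la^{-1}\left(\begin{smallmatrix}b&a\\ *&-b\end{smallmatrix}\right)+\dots$. Liouville's theorem gives
\[
 T_xT^{-1}=\begin{pmatrix}-a&1\\2b-\la&a\end{pmatrix}.
\]
So the first row $(\psi_+,\psi_-)$ of $T\Psi_0$ solves $L\psi=\la\psi$ with $u=a_x-a^2-2b$. The matrix $\Psi=\left(\begin{smallmatrix}1&0\\-a&1\end{smallmatrix}\right)T\Psi_0$ has the second row $(\psi_{+,x},\psi_{-,x})$.

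By Liouville's theorem and (ii), $\Psi_t\Psi^{-1}$ and $K\Psi_\la\Psi^{-1}$ are real polynomials in $\la$. Both matrices $\Psi_t\Psi^{-1}$ and $\Psi_\la\Psi^{-1}$ are traceless, so they have the form $A[h]$ and $A[g]$, where
\[
 2h=\psi_+\psi_-\,\partial_t\log(\psi_-/\psi_+),\qquad 2g=\psi_+\psi_-\,\partial_\la\log(\psi_-/\psi_+).
\]
Near $\arg\la=\pi/2$ we have the differentiable expansion $\log(\psi_-/\psi_+)=2\vt+O(1/\ka)$, and $\psi_+\psi_-$ has the expansion (\ref{prod}). This gives $h=u-2\la$ and (\ref{gnorm}). The compatibility conditions are then (\ref{KdV}) and (\ref{geq}). By their asymptotics, $\psi_\pm$ are the solutions of Lemma \ref{l:can}.

\emph{4. Uniqueness.} If a local solution has $\Psi=T_1\Psi_0$ with a real entire $T_1$, then $B^{-1}T_1$ solves (\ref{birk}) by (\ref{asym}). So it has the same $\psi_\pm$ as the constructed solution, and these determine $u$ and $g$.
\end{proof}

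\begin{theorem}\label{th:crit}
Let $K$ be any real polynomial of degree $n\ge1$. For a local solution at $(x_0,t_0)$ the following are equivalent:
\begin{itemize}
\item[(a)] it extends to a solution regular on the whole line $t=t_0$;
\item[(b)] $M(x_0,t_0,\la)$ extends from $\Omega$ to a Herglotz function;
\item[(c)] it extends to a real analytic solution in the half-plane $t<0$ if $t_0<0$, and in the plane if $t_0=0$.
\end{itemize}
A solution regular for $t<0$ extends smoothly to a neighbourhood of the origin if and only if $r=s=0$. It is then regular in the plane.
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Proposition \ref{pr:nec}.

Assume (b) and put $\Psi_0=\Psi(x_0,t_0,\la)$. The inequalities $p,q\ge0$ on the two rays give $s\ge0$ and $|r|\le1$. Conditions (i) and (ii) hold by construction. Next, $\varphi_+\varphi_-=vMv^T$. By the Stieltjes inversion formula, the quantity in (iii) equals $\pi\int_{-R}^Rv\,d\varrho\,v^T\ge0$, where $\varrho$ is the matrix measure of $M$. So $\Psi_0$ is admissible. The matrix $\Psi(x,t,\la)\Psi_0^{-1}$ is a fundamental matrix of the first two equations (\ref{lax}), hence real and entire. Now (c) follows from Proposition \ref{pr:rh}.

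In the last statement, necessity is Lemma \ref{l:can}(b). Sufficiency holds because $D$ is the plane when $r=s=0$.
\end{proof}

\begin{corollary}
If $K$ has no real zeros, then no solution is regular in the plane. This applies to the normal form $\la^2+1$ of \cite{A}.
\end{corollary}

\begin{proof}
For such a solution the Herglotz function $M$ solves $M_\la=A[g]M+MA[g]^T$, which is regular and real on the whole real axis. So $\Im M$ solves the same linear equation there. But with $r=s=0$, formula (\ref{dens}) shows that $\Im M$ is zero on the negative ray and nonzero on the positive one.
\end{proof}

\section{Classification of regular solutions}\label{s:class}

Assume from now on that the zeros $\la_1<\dots<\la_n$ of $K$ are real and simple. They divide the real axis into intervals $I_0,\dots,I_n$. The matrix $\Psi$ continues to the upper half-plane and to each $I_j$, where it defines a matrix $J_j$ with entries $p_j,r_j,q_j$.

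Let $\pm\nu_j/2$ be the eigenvalues of the residue of $A[g]$ at $\la_j$, with $\nu_j\ge0$ or $\nu_j\in i\R_{>0}$. The numbers $\nu_j^2$ are the first integrals. If $\nu_j\ge1$, there is a column $\ell_j$, unique up to a factor, such that $\Psi\ell_j=O(|\la-\la_j|^{\nu_j/2})$. The \emph{monodromy data} of a local solution consist of all $J_j$, all $\nu_j$, and the lines $\ell_j$ for $\nu_j\ge1$.

A circuit around $\la_j$ multiplies $\Psi$ on the right by $N_j=J_jJ_{j-1}^{-1}$. Explicitly,
\begin{equation}\label{N}
 N_j=\begin{pmatrix} r_j\bar r_{j-1}+q_jp_{j-1}& i(r_jq_{j-1}-q_jr_{j-1})\\
 i(\bar r_jp_{j-1}-p_j\bar r_{j-1})& \bar r_jr_{j-1}+p_jq_{j-1}\end{pmatrix},
\end{equation}
and $\cos\pi\nu_j=c_j$, where
\begin{equation}\label{c}
 c_j=\Re(r_j\bar r_{j-1})+\tfrac12(p_jq_{j-1}+p_{j-1}q_j).
\end{equation}

A \emph{chain} is a sequence of triples $(p_j,r_j,q_j)$, $j=0,\dots,n$, such that
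\[
 p_j\ge0,\quad q_j\ge0,\quad p_jq_j+|r_j|^2=1,\qquad r_0=1,\quad q_0=0,\quad p_n=1 .
\]
Thus $s=p_0$ and $r=r_n$. A \emph{marking} of a chain is a choice, for each $j=1,\dots,n$, of one of the following options whose conditions are met.
\begin{itemize}
\item[(I)] $c_j>-1$, and $\nu_j$ is the root of $\cos\pi\nu_j=c_j$ in $[0,1)\cup i\R_{>0}$.
\item[(II$_+$)] $p_{j-1}=p_j=0$, $\nu_j\ge1$ is any root of $e^{i\pi\nu_j}=r_j\bar r_{j-1}$, and $\ell_j=(1,0)^T$.
\item[(II$_-$)] $q_{j-1}=q_j=0$, $\nu_j\ge1$ is any root of $e^{i\pi\nu_j}=\bar r_jr_{j-1}$, and $\ell_j=(0,1)^T$.
\item[(III)] $p_{j-1}=p_j=q_{j-1}=q_j=0$, $r_j=-r_{j-1}$, $\nu_j=1$, and $\ell_j=(1,\beta\bar r_j)^T$ with any $\beta>0$.
\end{itemize}
For a chain, (\ref{c}) gives $c_j\ge-1$. Equality forces $r_j=-r_{j-1}$, $|r_j|=1$ and $p_jq_{j-1}=p_{j-1}q_j=0$. Then also $p_jq_j=p_{j-1}q_{j-1}=0$, and we conclude that
\begin{equation}\label{minus1}
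 c_j=-1\quad\Longrightarrow\quad r_j=-r_{j-1},\ \text{ and }\ p_{j-1}=p_j=0\ \text{ or }\ q_{j-1}=q_j=0 .
\end{equation}
In particular, every chain has a marking.

\begin{theorem}\label{th:class}
Let the zeros of $K$ be real and simple. A local solution has the equivalent properties of Theorem \ref{th:crit} if and only if its monodromy data form a marked chain. This gives a bijection between the solutions regular for $t<0$ and the marked chains. The solutions regular in the plane correspond to the chains with $r=s=0$.
\end{theorem}

\begin{proof}
In local arguments we put $z=\la-\la_j$ and drop the index of $\nu,\ell,N$. Near a real Fuchsian point,
\begin{equation}\label{levelt}
 \Psi=E(z)Z(z)C,\qquad
 Z=\begin{cases} z^{\Theta},&\Re\nu<1,\\ z^{\nu\sigma_3/2}z^{\varepsilon\sigma_+},&\nu\ge1 .\end{cases}
\end{equation}
Here $E$ is real and holomorphic, $C$ is constant, and $\det E=\det C=1$. The matrix $\Theta$ is real with eigenvalues $\pm\nu/2$. The number $\varepsilon$ is real and vanishes unless $\nu$ is an integer. We have $\bar C=CJ_j$. For $\nu\ge1$, the line $\ell$ is the kernel of the second row $(C_+,C_-)$ of $C$, and $N\ell=e^{i\pi\nu}\ell$.

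\emph{1. The data of a regular solution form a marked chain.} By Theorem \ref{th:crit}, $M$ is Herglotz. So all $p_j,q_j$ are nonnegative. If $\Re\nu<1$, we are in case (I).

Let $\nu\ge1$. The $(2,2)$ entry of $E^{-1}M(E^{-1})^T$ equals $C_+C_-z^{-\nu}$. For a Herglotz function, $zM$ tends to a real nonpositive matrix as $z\to0$ along the imaginary direction. Hence either $C_+C_-=0$, or $\nu=1$ and $C_+C_-<0$.

If $C_+=0$, then $\ell=(1,0)^T$, and the matrices $J_j=C^{-1}\bar C$, $N$ and $J_{j-1}=N^{-1}J_j$ are upper triangular. This is case (II$_+$). In the same way $C_-=0$ gives (II$_-$).

Finally, let $\nu=1$ and $C_+C_-<0$. By (\ref{minus1}) and (\ref{N}), one of the coordinate vectors is an eigenvector of $N$. The line $\ell$ is a different eigenline, and both eigenvalues are $-1$. So $N=-I$. The off-diagonal entries of (\ref{N}) then give $p_{j-1}+p_j=q_{j-1}+q_j=0$. Now $\bar C=CJ_j$ gives $\bar C_-=C_-\bar r_j$. Therefore
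\begin{equation}\label{beta}
 \ell=(1,\beta\bar r_j)^T,\qquad C_+C_-=-\beta|C_-|^2 ,
\end{equation}
with $\beta>0$. This is case (III).

\emph{2. Local models.} Now let a marked chain be given, and define $N_j$ by (\ref{N}). Since $J_j\bar J_j=I$ and $\det J_j=1$, there is $C\in SL_2(\C)$ with $\bar C=CJ_j$. It may be multiplied on the left by any element of $SL_2(\R)$. The matrix $\Pi=CNC^{-1}$ satisfies $\bar\Pi=\Pi^{-1}$.

In case (I), $\Pi$ has no negative eigenvalues. Its principal logarithm is $2\pi i\Theta$ with a real traceless $\Theta$ whose eigenvalues are $\pm\nu/2$.

In the other cases $N\ell=e^{i\pi\nu}\ell$, and $J_j\bar\ell$ is proportional to $\ell$. So the line $C\ell$ is real, and we make it the first coordinate line. Then $\Pi$ is upper triangular, with diagonal entries $e^{\pm i\pi\nu}$ and an imaginary corner entry. If $\nu$ is not an integer, a real unipotent conjugation makes $\Pi$ diagonal. If $\nu$ is an integer, then $\Pi=(-1)^\nu e^{2\pi i\varepsilon\sigma_+}$ with a real $\varepsilon$.

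In every case we have found a matrix $Z$ of the form (\ref{levelt}) with monodromy $\Pi$. The model $S_j=ZC$ satisfies $\bar S_j=S_jJ_j$ for $z>0$ and $\bar S_j=S_jJ_{j-1}$ for $z<0$.

Any two matrices of the form (\ref{levelt}) with the same $J_{j-1},J_j,\nu$ and $\ell$ differ by a real holomorphic left factor. Indeed, their quotient is real and single-valued. In case (I) it is $O(|z|^{-\Re\nu}\log^2|z|)$. In the other cases it is bounded, because $\hat CC^{-1}$ is upper triangular for the two constant matrices $C,\hat C$. So the singularity is removable.

\emph{3. A global model.} The jumps $J_j$ and the models $S_j$ define a holomorphic bundle of rank 2 over $\C$, with a real structure and a real determinant form. Its real sections are the rows $\varphi$ holomorphic in the upper half-plane such that $\bar\varphi=\varphi J_j$ on $I_j$ and $\varphi S_j^{-1}$ is holomorphic at $\la_j$.

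Holomorphic bundles over $\C$ are trivial. Take a nonzero real section and divide it by a real entire function with the same zeros. Complete the result to a frame of determinant $1$, and replace the second section by its real part. The two rows form a matrix $\Psi_0$ satisfying (i). It also satisfies (ii), since $S_{j,\la}S_j^{-1}$ has at most a simple pole.

To check (iii), deform $\gamma$ to the real segment with small semicircles around the points $\la_j$. The intervals give nonnegative imaginary parts by (\ref{dens}). Near $\la_j$ we have $\varphi=(v_1,v_2)S_j$ with real holomorphic $v_1,v_2$. In case (I), $\varphi_+\varphi_-=o(1/z)$. In the other cases,
\[
 \varphi_+\varphi_-=C_+C_-v_2^2z^{-\nu}+O(\log|z|).
\]
So the contribution of the small semicircle tends to $0$ in cases (I) and (II$_\pm$). In case (III) it tends to $-i\pi C_+C_-v_2(\la_j)^2$, whose imaginary part is nonnegative by (\ref{beta}). Thus $\Psi_0$ is admissible.

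\emph{4. Conclusion.} Proposition \ref{pr:rh} gives a solution regular in $D$. Its monodromy data are the given ones, because $\Psi\Psi_0^{-1}$ is real and entire. Conversely, if a local solution has these data, then $\Psi\Psi_0^{-1}$ is real and entire by Step 2. So it is a restriction of the constructed solution. The statement about the plane follows from Theorem \ref{th:crit}.
\end{proof}

\begin{corollary}\label{cor:dim}
Fix a point with $t<0$. The initial data at this point of the solutions regular for $t<0$ contain an open subset of $\R^{3n}$ which is homeomorphic to $\R^{3n}$. None of the solutions in this subset extends smoothly to the origin. The solutions regular in the plane with $p_jq_j>0$ for $0<j<n$ are parametrized one-to-one by a cell of dimension $3n-3$.
\end{corollary}

\begin{proof}
A triple with $p,q>0$ is determined by $p>0$ and a point of the open unit disc. If $p_j,q_j>0$ for $1\le j\le n$, only the marking (I) is possible. For $r=s=0$ this leaves $n-1$ free triples.

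For $s>0$ and $|r|<1$ there are three more parameters. The conditions $s>0$, $p_j,q_j>0$ and $\Re\nu_j<1$ for $1\le j\le n$ define an open set of initial data, since $J_j$ and $\nu_j^2$ depend on the data continuously. This set is mapped continuously and bijectively onto a cell of dimension $3n$. By invariance of domain the map is a homeomorphism.
\end{proof}

\section{Backgrounds and step-like solutions}\label{s:back}

For a chain with $r=s=0$, let $\Sigma_+$ be the closure of the union of the intervals $I_j$ with $p_j>0$. Define $\Sigma_-$ in the same way by $q_j>0$. Both sets consist of a half-line and finitely many segments. We use the standard description of the finite-gap potentials with spectrum $\Sigma$: they are the potentials for which $L$ has the spectrum $\Sigma$ and is reflectionless on $\Sigma$.

\begin{theorem}\label{th:back}
Let the zeros of $K$ be real and simple. Every solution regular in the plane satisfies
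\begin{equation}\label{bound}
 -\la_n\le u(x,t)\le\la_n-2\la_1 .
\end{equation}
For fixed $t$, the translates $u(\cdot+X,t)$ approach the set of finite-gap potentials with spectrum $\Sigma_\pm$ as $X\to\pm\infty$, uniformly on compact sets. In particular, if $\Sigma_\pm=[\la_m,\infty)$, then $u\to-\la_m$ as $x\to\pm\infty$. Every pair of finite-gap spectra occurs as $(\Sigma_-,\Sigma_+)$ for a suitable $K$.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:nec}, $\psi_+\psi_-$ is Herglotz for all $x,t$. It is positive on $I_0$, being real, increasing and positive near $-\infty$. It equals $i|\psi_+|^2$ on $I_n$. Its exponential representation is therefore
\[
 \psi_+\psi_-=\frac1{2\sqrt{\la_1-\la}}\exp\int_{\la_1}^{\la_n}\frac{\xi(\zeta)-\frac12}{\zeta-\la}\,d\zeta,\qquad 0\le\xi\le1 .
\]
Comparison with (\ref{prod}) gives $u=-\la_1+\int(2\xi-1)\,d\zeta$, which proves (\ref{bound}). The next coefficient bounds $u_{xx}$. So the translates of $u$ are precompact for uniform convergence on compact sets.

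Since $u$ is bounded, $L$ is in the limit point case, and $M=\lim M_X$ is its Weyl matrix. Thus $m_+=\psi_{+,x}/\psi_+=(M_{12}-\frac12)/M_{11}$ is the Weyl function of the right half-line. On $I_j$ we have $\Im m_+=p_j/(2|\psi_+|^2)$, and $m_+$ is real and meromorphic there if $p_j=0$. If $p_{j-1}=p_j=0$, then $N_j$ is upper triangular, so $m_+$ is single-valued near the Fuchsian point $\la_j$ and hence meromorphic. It follows that $\Sigma_+$ is both the essential spectrum of the half-line operator and an essential support of its absolutely continuous part.

Remling's theorem \cite[Theorem 4.1 and Proposition 4.1]{Rem} states the following for a bounded potential on a half-line. Every limit of its translates is reflectionless on the essential support of the absolutely continuous spectrum, and the spectrum of the limit is contained in the essential spectrum of the half-line operator. So every limit of translates of $u$ is a finite-gap potential with spectrum $\Sigma_+$. For $\Sigma_+=[\la_m,\infty)$ the only such potential is the constant \cite[Theorem 4.2]{Rem}. The left half-line is treated in the same way.

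Given two finite-gap spectra, let $K$ have simple zeros at all their endpoints. Choose a chain with $r=s=0$ and the required pattern of zeros among $p_j,q_j$. It has a marking, and Theorem \ref{th:class} provides the solution.
\end{proof}

\section{The sixth order equation}\label{s:n2}

Take $K$ and $Y$ as in (\ref{adler}), so that $\la_1=-1$ and $\la_2=0$. By (\ref{bound}), every solution regular in the plane satisfies $0\le u\le2$. Both bounds are attained, by the solutions $u=0$ and $u=2\cosh^{-2}(x+4t)$ of \cite{A}.

According to \cite[Section 5]{A}, the reduced equation has a solution $y=a_0+a_1x+a_2x^2+\dots$ near $x=0$ for any real $a_0,a_1,a_2$. Its first integrals are
\[
 H_0=4a_0a_2+2a_0^2(a_1+2)-a_1^2,\qquad H_1=4a_0a_2+2a_0^2a_1-(a_1+2)^2 .
\]
The determinants of the residues of $A[g]$ are $H_1/64$ and $H_0/64$. So $H_1=-16\nu^2$ and $H_0=-16\mu^2$, where $\nu=\nu_1$ and $\mu=\nu_2$. Put
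\[
 D_\pm(\alpha)=\frac1{\Gamma\bigl(\alpha\pm\frac\nu2+\frac\mu2\bigr)\Gamma\bigl(\alpha\pm\frac\nu2-\frac\mu2\bigr)},\qquad
 \Lambda(\alpha)=\pi^2D_+(\alpha)D_-(\alpha).
\]

\begin{proposition}\label{pr:n2}
The data $(a_0,a_1,a_2)$ with $a_0\ne0$ define a solution regular in the plane, with $u\to1$ as $x\to\pm\infty$, if and only if
\begin{equation}\label{domain}
 -16<H_1<0,\qquad H_0>-4,\qquad
 \Bigl|\frac{4}{a_0}\Lambda\bigl(\tfrac14\bigr)+\frac{a_0}{4}\Lambda\bigl(\tfrac34\bigr)\Bigr|<\cos\pi\mu .
\end{equation}
For $a_0=0$ the condition is $|a_1|<2$ and $|a_2\mathrm B(-\nu,\frac32)|<4$, where $\mathrm B$ is the Beta function.

Suppose that only the last inequality of the relevant condition fails. If it turns into an equality, the solution is regular in the plane and $u$ is a step between $0$ and $1$. Otherwise the solution has a singularity on the line $t=0$.
\end{proposition}

\begin{proof}
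Here $(p_0,r_0,q_0)=(0,1,0)$ and $(p_2,r_2,q_2)=(1,0,1)$. So (\ref{c}) reads
\[
 \cos\pi\nu=\Re r_1,\qquad \cos\pi\mu=\tfrac12(p_1+q_1).
\]
By Theorem \ref{th:back}, a regular solution tends to $1$ at both ends exactly when $p_1,q_1>0$. Both markings are then of type (I), which gives $-16<H_1<0$ and $H_0>-4$. Conversely, under these two inequalities $\Re\nu<1$ and $\Re\mu<1$, and Theorem \ref{th:class} says that regularity is equivalent to $p_1,q_1\ge0$. It remains to compute $p_1$ and $q_1$ for $0<\nu<1$.

At the origin $g=a_0/K$ and $g_x=(a_1-2\la)/K$. Let $a_0\ne0$. Since $g$ has no finite zeros, elimination of $\psi_x$ from the third equation (\ref{lax}) gives a Riemann equation for $\psi$. Its exponents are $\pm\nu/2$ at $-1$, $\pm\mu/2$ at $0$, and $\frac14,\frac34$ at infinity. The relation $\psi_\la=2g\psi_x-g_x\psi$ gives $F=1+a_0/(2\ka)+\dots$ in (\ref{formal}). Hence $\psi_\pm=2^{-1/2}\bigl(f_{1/4}\pm\frac{a_0}2f_{3/4}\bigr)$, where
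\[
 f_\alpha=(-\la)^{-\alpha}\bigl(1+\la^{-1}\bigr)^{\nu/2}\,
 {}_2F_1\Bigl(\alpha+\frac{\nu+\mu}2,\alpha+\frac{\nu-\mu}2;2\alpha;-\la^{-1}\Bigr).
\]
Put $z=\la+1$. Gauss's connection formula gives
\[
 \psi_+=\Gamma(-\nu)Q_-\,(-z)^{\nu/2}(1+\dots)+\Gamma(\nu)Q_+\,(-z)^{-\nu/2}(1+\dots),\qquad
 Q_\pm=\sqrt{\frac\pi2}\Bigl(D_\pm(\tfrac14)+\frac{a_0}4D_\pm(\tfrac34)\Bigr),
\]
where the dots are real power series in $z$. On $I_1$ we have $-z=ze^{-i\pi}$ and $p_1=g^{-1}\Im(\bar\psi_+\psi_{+,\la})$. Let $z\to+0$, so that $g\sim a_0/(8z)$. We find
\[
 p_1=-\frac8{a_0}\,\nu\sin(\pi\nu)\,\Gamma(\nu)\Gamma(-\nu)Q_+Q_-=\frac{8\pi}{a_0}Q_+Q_- .
\]
The value of $q_1$ is obtained by changing the sign of $a_0$ in this expression. The reflection formula gives $2\pi^2D_\mp(\frac14)D_\pm(\frac34)=\cos\pi\mu\mp\sin\pi\nu$. Therefore
\[
 p_1,\ q_1=\cos\pi\mu\pm\Bigl(\frac{4}{a_0}\Lambda\bigl(\tfrac14\bigr)+\frac{a_0}{4}\Lambda\bigl(\tfrac34\bigr)\Bigr),
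\]
which proves (\ref{domain}).

Now let $a_0=0$ and put $\delta=(a_1+2)/4$. Then $\nu=|\delta|$ and $\mu=|\delta-\frac12|$. The system in $\la$ is triangular, and at the origin $\psi_+=\psi_-=\psi$, where
\[
 \psi^2=\tfrac12(-\la)^{\delta-1/2}(-z)^{-\delta},\qquad
 \psi\psi_{\pm,x}=\mp\frac12+\int_{-\infty}^\la\frac{a_2\psi^2\,d\la}{4\la(\la+1)} .
\]
Near $z=0$ the integral equals $\frac{a_2}8\mathrm B(-\delta,\frac32)$ plus $(-z)^{-\delta}$ times a real power series. On $I_1$ we have $\bar\psi/\psi=e^{-i\pi\delta}$. Hence
\[
 p_1,\ q_1=\sin(\pi\delta)\Bigl(1\mp\frac{a_2}4\mathrm B\bigl(-\delta,\tfrac32\bigr)\Bigr).
\]
For $0<|\delta|<1$, both are positive exactly when $\delta>0$ and $|a_2\mathrm B(-\nu,\frac32)|<4$.

In both cases, equality means that exactly one of $p_1,q_1$ vanishes, and Theorem \ref{th:back} gives a step. The reverse inequality makes one of them negative, and Theorems \ref{th:crit} and \ref{th:class} give a singularity on the line $t=0$.
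\end{proof}

As a check, take the solution $u=1$, $y=a_0$. Here $\nu=\frac12$ and $\mu=i|a_0|/2$. The last inequality (\ref{domain}) becomes $\sinh(\pi|a_0|/2)<\cosh(\pi a_0/2)$, and $p_1q_1=1$, as it must be for a reflectionless potential.

\section{Conclusion}

For a polynomial $K$ with $n$ simple real zeros, each level of degeneration is now described by explicit conditions on the monodromy data:
\begin{center}
all real solutions ($3n$ parameters)

$\downarrow$

solutions regular for $t<0$ ($3n$ parameters): marked chains

$\downarrow$

solutions regular in the plane ($3n-3$ parameters): $r=s=0$

$\downarrow$

solutions with different backgrounds: $\Sigma_+\ne\Sigma_-$.
\end{center}
Some questions are not settled here. For multiple or complex zeros of $K$, Theorem \ref{th:crit} gives a criterion but not a list of solutions. Theorem \ref{th:back} gives neither the rate of approach to the backgrounds nor their phases. The structure of the singularity at $t=0$ and the limits $t\to\pm\infty$ also remain to be studied, and the factorization problem (\ref{birk}) is a natural starting point.

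\begin{thebibliography}{99}

\bibitem{A} V.E. Adler, Nonautonomous symmetries of the KdV equation and step-like solutions, \emph{J. Nonlinear Math. Phys.} \textbf{27} (2020) 478--493; arXiv:1911.04770.

\bibitem{AK} V.E. Adler, M.P. Kolesnikov, Non-autonomous reductions of the KdV equation and multi-component analogs of the Painlev\'e equations P$_{34}$ and P$_3$, \emph{J. Math. Phys.} \textbf{64} (2023); arXiv:2304.11590.

\bibitem{Ber} Yu.M. Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators}, AMS, 1968.

\bibitem{CCR} M. Cafasso, T. Claeys, G. Ruzza, Airy kernel determinant solutions to the KdV equation and integro-differential Painlev\'e equations, \emph{Commun. Math. Phys.} \textbf{386} (2021); arXiv:2010.07723.

\bibitem{CD} T. Claeys, A. Doeraene, The generating function for the Airy point process and a system of coupled Painlev\'e II equations, \emph{Stud. Appl. Math.} \textbf{140} (2018); arXiv:1708.03481.

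\bibitem{CV} T. Claeys, M. Vanlessen, The existence of a real pole-free solution of the fourth order analogue of the Painlev\'e I equation, \emph{Nonlinearity} \textbf{20} (2007) 1163--1184.

\bibitem{DXZ} D. Dai, S.-X. Xu, L. Zhang, Gaussian unitary ensembles with pole singularities near the soft edge and a system of coupled Painlev\'e XXXIV equations, \emph{Ann. Henri Poincar\'e} \textbf{20} (2019); arXiv:1809.07074.

\bibitem{DS} A.V. Domrin, B.I. Suleimanov, Meromorphy of solutions for a system of $N$ equations of Painlev\'e 34 type related to negative symmetries of the Korteweg--de Vries equation, \emph{Mat. Sb.} \textbf{216}:8 (2025) 129--154.

\bibitem{FIKN} A.S. Fokas, A.R. Its, A.A. Kapaev, V.Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, AMS, 2006.

\bibitem{FZ} A.S. Fokas, X. Zhou, On the solvability of Painlev\'e II and IV, \emph{Commun. Math. Phys.} \textbf{144} (1992) 601--622.

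\bibitem{GP} A.V. Gurevich, L.P. Pitaevskii, Decay of initial discontinuity in the Korteweg--de Vries equation, \emph{JETP Lett.} \textbf{17} (1973) 193--195; Nonstationary structure of a collisionless shock wave, \emph{Sov. Phys. JETP} \textbf{38} (1974) 291--297.

\bibitem{IKO} A.R. Its, A.B.J. Kuijlaars, J. \"Ostensson, Critical edge behavior in unitary random matrix ensembles and the thirty fourth Painlev\'e transcendent, \emph{Int. Math. Res. Not.} (2008); arXiv:0704.1972.

\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. I, \emph{Physica D} \textbf{2} (1981) 306--352.

\bibitem{Mar} V.A. Marchenko, The Cauchy problem for the KdV equation with nondecreasing initial data, in: \emph{What is Integrability?}, Springer, 1991, 273--318.

\bibitem{Rem} C. Remling, The absolutely continuous spectrum of one-dimensional Schr\"odinger operators, \emph{Math. Phys. Anal. Geom.} \textbf{10} (2007) 359--373. Statements are numbered as in arXiv:0710.4128.

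\bibitem{Sul} B.I. Suleimanov, Onset of nondissipative shock waves and the ``nonperturbative'' quantum theory of gravitation, \emph{JETP} \textbf{78} (1994) 583--587.

\bibitem{XD} S.-X. Xu, D. Dai, Tracy--Widom distributions in critical unitary random matrix ensembles and the coupled Painlev\'e II system, \emph{Commun. Math. Phys.} \textbf{365} (2019); arXiv:1708.06113.

\end{thebibliography}

\end{document}
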